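\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[body={15.5cm,22cm}]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Qs}{{\mathsf Q}}
\newcommand{\Ts}{{\mathsf T}}
\newcommand{\Ws}{{\mathsf W}}
\newcommand{\Ds}{{\mathsf D}}
\newcommand{\Tb}{{\mathbf T}}
\newcommand{\hb}{{\mathbf h}}
\newcommand{\cb}{{\mathbf c}}
\newcommand{\Bb}{{\mathbf B}}
\newcommand{\mb}{{\mathbf m}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\DD}{{\mathbb D}}
\DeclareMathOperator{\tr}{tr}
\begin{document}
\title{Polynomial bounds on the fidelity susceptibility\\ for supersymmetric spin chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that typical eigenvectors of the spin chains related to $U_q(\widehat{gl}(M|N))$ are only polynomially sensitive to the anisotropy and to the boundary twist, although the levels are exponentially dense. Both the massive and the critical XXZ chain are included. For a chain of length $L$, consider the thermal average of the square root of the fidelity susceptibility, integrated over the parameter. It is $O(L^6)$ at any fixed temperature for non-resonant twists, and $O(L^2)$ at infinite temperature for all twists. This establishes, for typical eigenstates and almost every value of the parameter, the polynomial growth which was observed numerically in [M.\ Pandey et al., Phys.\ Rev.\ X 10 (2020) 041017] and proposed there as a signature of integrability. The proof uses a determinant formula for the eigenprojectors, derived from the Wronskian-like solution of the $T$-system, and a lower bound on the Jacobian of the Wronskian equation which holds for every eigenstate. We also show that there are only $O(L^2)$ exceptional points per level.
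\end{abstract}

\section{Introduction}
The transfer matrices of a spin chain related to $U_q(\widehat{gl}(M|N))$ obey the $T$-system on the $(M,N)$-hook \cite{T97}. Tsuboi \cite{T09} solved this system by Wronskian-like determinants in $M+N$ Baxter $\Qs$-functions, extending the bosonic formulae of \cite{KLWZ97,BLZ97}. For a chain of length $L$ with inhomogeneities $\xi_j$, the spectral problem then becomes a single equation
\begin{equation}
\Qs_{\{1,\dots,M+N\}}(x)=\prod_{j=1}^{L}(1-x\xi_j). \label{intro-W}
\end{equation}
A matrix whose size $D$ is exponential in $L$ is thereby replaced by $L$ equations of low degree in $L$ unknowns. One would like to know which properties of the highly excited states follow from this reduction and separate a solvable chain from a chaotic one.

A much studied candidate is the sensitivity of the eigenvectors to a parameter $t$ of the Hamiltonian. It is measured by the fidelity susceptibility
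\begin{equation}
\chi_n(t)=\sum_{k:\,E_k\neq E_n}
\frac{|\langle\psi_k|\,\partial_tH\,|\psi_n\rangle|^2}{(E_k-E_n)^2}. \label{chi}
\end{equation}
For a non-degenerate level, $\sqrt{\chi_n}$ is the speed at which $\psi_n$ rotates. The denominators in \eqref{chi} can be exponentially small. For random matrices the typical $\chi_n$ is of order $D$ \cite{SMKZ19}, and the eigenstate thermalization hypothesis predicts exponential growth for chaotic chains.

Pandey, Claeys, Campbell, Polkovnikov and Sels \cite{PCCPS20} computed a regularized mean of $\chi_n$, the norm of the adiabatic gauge potential. They found that it grows only like a power of $L$ when $t$ is the anisotropy of the XXZ chain, and they proposed this as a test of integrability. The test has since been widely used, often with the typical value $\exp\langle\log\chi_n\rangle$ in place of the mean (see for example \cite{LSPR21,O23,KP24}). Free fermions can be treated analytically \cite{PCCPS20,PSTV24}. A related question arises in the adiabatic preparation of Bethe states \cite{LPSC25}. For interacting chains at finite temperature, we know of no published bound that is better than exponential. The level spacing of an integrable chain is as small as that of a chaotic one, so one has to show that the numerators in \eqref{chi} are small exactly when the denominators are.

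In this paper, we prove polynomial bounds for the homogeneous Perk-Schultz chains \cite{PS81} for any $M,N$ and in any weight sector. Our main result (Theorem \ref{th-main}) has the form
\begin{equation}
\int \big\langle\sqrt{\chi}\,\big\rangle\,dt\;\le\; C(1+\beta)L^6, \label{intro-main}
\end{equation}
where the integral is over an interval of length one and the twist is non-resonant. The bracket is the Gibbs average at inverse temperature $\beta$, or the average over any energy window with edges of width $1/\beta$. At infinite temperature we obtain $9(M+N-1)L^2$ for every twist (Theorem \ref{th-inf}). It follows that the typical fidelity susceptibility is polynomial in $L$ for almost every $t$. We do not bound the arithmetic mean of $\chi_n$ itself, which could be dominated by rare levels.

The proof uses neither the string hypothesis nor form factors. As $t$ varies, the solutions of \eqref{intro-W} sweep out a Riemann surface. We write the eigenprojector on this surface as a quotient of two $L\times L$ determinants, and show that the denominator is at least $e^{-\mathrm{poly}(L)}$ on \emph{every} real sheet away from resonances (Theorem \ref{th-proj}). The length of the path of an eigenvector is proportional to the mean number of zeros of a random matrix element of its projector. These zeros are counted by Jensen's formula, and a barrier argument localizes the count in energy.

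Several of our tools come from earlier work. For rational models, completeness of the Wronskian equation was proved in \cite{MTV14} for $gl(M)$ and in \cite{CLV22} for $gl(M|N)$. From these papers we take the ideas of symmetrizing in the inhomogeneities and of deducing simplicity of the spectrum from Hermiticity. We prove the trigonometric statement that we need through the duality with the Ruijsenaars-Schneider model \cite{TZZ15,BLZZ16,GZZ19}, using pairs of matrices as in \cite{Ob04}. The Bezoutian \cite{SS75} and the Crofton formula (see \cite{EK95}) are classical.

In section 2, we fix the model and recall the Wronskian-like formulae. Section 3 contains the formula for the eigenprojectors and the main theorems. In section 4, we draw consequences for typical eigenstates. Open questions are collected in section 5. The correspondence between eigenvalues and solutions of \eqref{intro-W} is proved in Appendix A, and the theorems are proved in Appendix B.

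\section{The Perk-Schultz chain and its Wronskian-like formulae revisited}
Put $d=M+N\ge2$. Let $p_a=1$ for $1\le a\le M$ and $p_a=-1$ for $M<a\le d$. We define an operator $g$ on $\CC^d\otimes\CC^d$ by
\begin{equation}
g(e_a\otimes e_b)=
\begin{cases}
p_aq^{p_a}\,e_a\otimes e_a & \text{for } a=b,\\
e_b\otimes e_a & \text{for } a<b,\\
e_b\otimes e_a+(q-q^{-1})\,e_a\otimes e_b & \text{for } a>b.
\end{cases}
\end{equation}
It satisfies the braid relation and $g-g^{-1}=q-q^{-1}$. Let $\check R(x)=g^{-1}-xg$ and $R(x)={\mathcal P}\check R(x)$, where ${\mathcal P}$ exchanges the two factors. This is the Perk-Schultz solution of the Yang-Baxter equation \cite{PS81}, and
\begin{equation}
\check R(1)=q^{-1}-q,\qquad
\check R(x)\check R(x^{-1})=(q^{-1}-qx)(q^{-1}-qx^{-1}). \label{unit}
\end{equation}
Let $K=\mathrm{diag}(K_1,\dots,K_d)$ be the twist, and write $K^{(j)}$ for its action on the $j$-th factor. The transfer matrices
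\begin{equation}
\Tb(x)=\Tb(x;\xi)=\tr_0\,K^{(0)}R_{0L}(x\xi_L)\cdots R_{01}(x\xi_1)
\end{equation}
commute for different $x$. If $s_i$ exchanges $\xi_i$ and $\xi_{i+1}$, the Yang-Baxter equation also gives
\begin{equation}
\check R_{i,i+1}(\xi_{i+1}/\xi_i)\,\Tb(x;\xi)=\Tb(x;s_i\xi)\,\check R_{i,i+1}(\xi_{i+1}/\xi_i). \label{exch}
\end{equation}
All operators will be restricted to the sector $V_m\subset(\CC^d)^{\otimes L}$ spanned by the words in which the letter $a$ occurs $m_a$ times. Its dimension is $D=L!/\prod_am_a!$.

The Hamiltonian is
\begin{equation}
H=\sum_{j=1}^{L-1}g_{j,j+1}+(K^{(L)})^{-1}g_{L,1}K^{(L)}-\frac L2(q-q^{-1}).
\end{equation}
For the homogeneous chain $\xi=(1,\dots,1)$ and $q^2\ne1$, the operator $\Tb(1)$ is a non-zero multiple of the twisted shift, and
\begin{equation}
H=(q-q^{-1})\Big(\Tb(1)^{-1}\partial_x\Tb(1)-\frac L2\Big). \label{logder}
\end{equation}
We consider two regimes in which $H$ is Hermitian:
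\begin{itemize}
\item[(i)] $q$ is real and $|K_a|=1$, with $M,N$ arbitrary;
\item[(ii)] $|q|=1$ and $|K_a|=1$, with $(M,N)=(2,0)$.
\end{itemize}
For $(M,N)=(2,0)$, $H$ is the XXZ Hamiltonian
\[
\frac12\sum_j\big(\sigma^x_j\sigma^x_{j+1}+\sigma^y_j\sigma^y_{j+1}+\Delta\sigma^z_j\sigma^z_{j+1}+\Delta\big),
\qquad \Delta=\frac{q+q^{-1}}2,
\]
with the flux $\arg(K_1/K_2)$. The two regimes cover all real $\Delta$. At $q=1$ we obtain the $su(M)$ chains and, up to signs in the twist, the supersymmetric $t$-$J$ model.

The twist parameters of the $\Qs$-functions in the sector $V_m$ are
\begin{equation}
z_a=p_aK_a\,(p_aq^{-p_a})^{m_a}.
\end{equation}
We call the $O(L)$ quantities
\begin{equation}
1-q^{2k}\quad(1\le k\le L),\qquad 1-q^{2k}z_a/z_b\quad(a\ne b,\ |k|\le L) \label{res}
\end{equation}
the \emph{resonance factors}. Let $\delta$ be the minimum of $1$ and their absolute values.

Assume $\delta>0$. We parameterize the Baxter $\Qs$-functions by
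\begin{equation}
\Qs_a(xq^{p_a-M+N})=\sum_{k=0}^{m_a}c_{a,k}x^k,\qquad c_{a,0}=1 .
\end{equation}
The unknowns form a vector $c=(c_\mu)\in\CC^L$, indexed by the pairs $\mu=(a,k)$ with $1\le k\le m_a$. For $n=(n_1,\dots,n_d)$ with $0\le n_a\le m_a$, put
\begin{equation}
z_a^{(n)}=z_aq^{2p_an_a},\qquad
\Ds_n=\prod_{a<b}\bigg(\frac{z^{(n)}_a-z^{(n)}_b}{z_a-z_b}\bigg)^{p_ap_b}\ne0 .
\end{equation}
We define
\begin{align}
\Ws_c(x)&=\sum_n\Ds_n\prod_ac_{a,n_a}x^{n_a}, \label{W}\\
\Ts_c(x)&=\sum_n\Big(\sum_ap_az_a^{(n)}\Big)\Ds_n\prod_ac_{a,n_a}x^{n_a}. \label{T}
\end{align}
These are the determinants of \cite{T09} for the empty Young diagram and for one box, evaluated at $xq^{(M-N)/2}$ and expanded in monomials. Only the expressions \eqref{W} and \eqref{T} will be used. Equation \eqref{intro-W} reads
\begin{equation}
\Ws_c(x)=\phi(x),\qquad \phi(x):=\prod_{j=1}^L(1-x\xi_j). \label{Weq}
\end{equation}

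\begin{proposition}\label{pr-spec}
Let $\delta>0$. For any $\xi\in\CC^L$, equation \eqref{Weq} has $D$ solutions counted with multiplicity. The corresponding polynomials $\Ts_c(x)$ are the joint eigenvalues of $\Tb(x)$ on $V_m$, counted with algebraic multiplicity.
\end{proposition}
The proof is in Appendix A.

\section{Eigenprojectors and bounds on the fidelity susceptibility}
In this section the chain is homogeneous. The letter $C$ denotes constants which depend only on $d$ and on an upper bound for $|q|^{\pm1}$ and $|K_a|^{\pm1}$. We write $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$ for the operator, trace and Hilbert-Schmidt norms.

Let $W_k(c)$ be the coefficient of $x^k$ in $\Ws_c(x)$. We introduce the Bezoutian and the Jacobian of the map $W=(W_1,\dots,W_L)$:
\begin{equation}
B(c,c')=\det_{k,\mu}\int_0^1\frac{\partial W_k}{\partial c_\mu}\big(c'+u(c-c')\big)\,du,
\qquad J(c)=B(c,c). \label{bez}
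\end{equation}

\begin{theorem}\label{th-proj}
For $\delta>0$ there are operators $\cb=(\cb_\mu)$ on $V_m$ with the following properties. They are polynomials in the coefficients of $\Tb(x)$, they depend holomorphically on $(q,K)$, and they act by $c$ on any joint eigenvector with eigenvalue $\Ts_c(x)$, where $c$ solves \eqref{Weq}. For every solution $c$, the operator $\Bb(c):=B(c,\cb)$ satisfies
\begin{equation}
\|\Bb(c)\|_2\le(2/\delta)^{CL^4}. \label{upper}
\end{equation}
In the regimes {\rm (i)} and {\rm (ii)}, the joint spectrum of $\Tb(x)$ is simple. The orthogonal projector $P_c$ onto the eigenline of any solution $c$ is given by
\begin{equation}
P_c=\frac{\Bb(c)}{J(c)},\qquad\text{and}\qquad |J(c)|\ge(\delta/2)^{CL^4}. \label{lower}
\end{equation}
\end{theorem}
We prove this in Appendix \ref{app-proj}.

Now we vary one of the parameters $q,K_1,\dots,K_d$ within the regime (i) or (ii), and keep the others fixed. We call this parameter $s$. We write $s=\pm e^t$ if it is the real parameter $q$ of the regime (i), and $s=e^{it}$ otherwise. A dot denotes $\partial_t$.

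The Hamiltonian may have degenerate levels, so we specify the basis in \eqref{chi}. Outside a discrete set of $t$, the multiplicities of $H(t)$ are locally constant. Let $\Pi$ be the projector onto the eigenspace with eigenvalue $E$. Then
\[
\dot\Pi=A+A^\dagger,\qquad A=(E-H)^{-1}(1-\Pi)\dot H\,\Pi .
\]
We choose an orthonormal basis of this eigenspace which diagonalizes $A^\dagger A$. The numbers \eqref{chi} are then the eigenvalues of $A^\dagger A$ on it, and
\begin{equation}
\sum_{n:\,E_n=E}\sqrt{\chi_n}=\tfrac12\|\dot\Pi\|_1. \label{tracenorm}
\end{equation}

Let $w:{\mathbb R}\to(0,\infty)$ be a weight such that
\begin{equation}
|\log w(E)-\log w(E')|\le\beta\,|E-E'|, \label{weight}
\end{equation}
and put
\begin{equation}
\langle f\rangle_w=\frac1{Z(t)}\sum_{n=1}^Dw(E_n(t))f_n,\qquad Z(t)=\sum_{n=1}^Dw(E_n(t)).
\end{equation}
The Gibbs weight $e^{-\beta E}$ is an example. So is the microcanonical weight $e^{-\beta\,\mathrm{dist}(E,[E_-,E_+])}$ for an arbitrary window. The number $\beta$ may depend on $L$.

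Let $\kappa$ be the minimum of $1$ and the absolute values of those resonance factors which do not depend on $s$. The following is our main theorem.

\begin{theorem}\label{th-main}
Let $I$ be a real interval of length one, and suppose $\kappa>0$. For any $L$, any sector $V_m$ and any weight satisfying \eqref{weight},
\begin{equation}
\int_I\big\langle\sqrt\chi\,\big\rangle_w\,dt\le C\,(1+\beta)\,L^6\log\frac2\kappa . \label{main}
\end{equation}
The constant depends only on $M+N$ and on the maximum of $|q|^{\pm1}$ on $I$.
\end{theorem}
The proof is in Appendix \ref{app-main}. The interval may contain roots of unity and other points where $\delta$ vanishes.

For $s=q$ we have $\kappa\ge\frac12\min_{a\ne b}|K_a^2-K_b^2|$. Since $\kappa$ enters logarithmically, exponentially small twists already give a polynomial bound. For the XXZ chain with $s=q$, we have $\kappa=\min(1,|K_1-K_2|)$ for even $L$ and $\kappa=1$ for odd $L$. Thus the periodic XXZ chain of odd length is covered.

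At infinite temperature no condition on the twist is needed, and the exponent is smaller. Put $\nu=(d-1)L^2$ if $s=q$, and $\nu=(d-1)L$ if $s$ is a twist parameter.

\begin{theorem}\label{th-inf}
Let the fixed parameters take any values in the regime {\rm (i)} or {\rm (ii)}, and let $I$ be any real interval on which $t\mapsto s$ is injective. Then
\begin{equation}
\int_I\frac1D\sum_{n=1}^D\sqrt{\chi_n(t)}\,dt\le9\nu . \label{inf}
\end{equation}
Moreover the eigenvalues of $H$, as algebraic functions of $s$, have at most $4\nu D$ branch points over $\CC\setminus\{0,1,-1\}$. Here a cycle of $e$ sheets is counted $e-1$ times.
\end{theorem}
The proof is in Appendix \ref{app-inf}. This theorem includes the periodic chains of any length, and the response of the isotropic chains to a flux. For comparison, a generic linear family of $D\times D$ matrices has $D(D-1)$ branch points, which are also called exceptional points.

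\section{Typical eigenstates}
Let ${\mathcal B}$ be the right hand side of \eqref{main}, or that of \eqref{inf} when $w=1$, and let $I$ have length one. The typical fidelity susceptibility is $\chi_{\rm typ}=\exp\langle\log\chi\rangle_w$.

\begin{corollary}\label{cor}
Let $\varepsilon>0$. For all $t\in I$ outside a set of measure at most $\varepsilon$, we have $\chi_{\rm typ}\le({\mathcal B}/\varepsilon)^2$, and the levels with $\chi_n>{\mathcal B}^2/\varepsilon^4$ have total weight at most $\varepsilon$.
\end{corollary}
\begin{proof}
By Markov's inequality, $\langle\sqrt\chi\rangle_w\le{\mathcal B}/\varepsilon$ outside such a set. Concavity of the logarithm gives $\chi_{\rm typ}\le\langle\sqrt\chi\rangle_w^2$. A second use of Markov's inequality gives the last claim.
\end{proof}

\begin{corollary}
Consider the XXZ chain with $s=q$. Choose a magnetization sector for each $L$, and let $\varepsilon>0$. For almost every real $\Delta$, the following hold as $L\to\infty$.
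\begin{itemize}
\item[\rm(a)] At infinite temperature and with any given flux, $\chi_{\rm typ}=O(L^{6+\varepsilon})$.
\item[\rm(b)] At any given positive temperature and with a given flux, $\chi_{\rm typ}=O(L^{14+\varepsilon})$, provided that $K_1\ne K_2$ or that $L$ is odd.
\end{itemize}
\end{corollary}
\begin{proof}
If ${\mathcal B}=O(L^k)$, the series $\sum_LL^{-k-1-\varepsilon/2}\langle\sqrt\chi\rangle_w$ is integrable on $I$. Hence it is finite almost everywhere. Take $k=2$ and $k=6$.
\end{proof}

These bounds also constrain the dynamics of $V=\dot H$. For a twist parameter, $V$ is the current through the boundary bond. Let $V_T=T^{-1}\int_0^Te^{iHu}Ve^{-iHu}du$, and let $V_\infty$ be its limit. From \eqref{chi} we get
\begin{equation}
\sum_{k:\,0<|E_k-E_n|\le\omega}|\langle\psi_k|V|\psi_n\rangle|^2\le\omega^2\chi_n,
\qquad
\|(V_T-V_\infty)\psi_n\|\le\frac{2\sqrt{\chi_n}}T .
\end{equation}
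For the typical states of Corollary \ref{cor}, the spectral function of $V$ is therefore suppressed below a frequency which is an inverse power of $L$. It cannot have the plateau down to the level spacing that is expected in a chaotic chain. Likewise, the time average of $V$ reaches its limit after a time which is polynomial in $L$.

\section{Discussions}
Our theorems control the first moment of $\sqrt{\chi_n}$, integrated over $t$. They leave room for a few very sharp avoided crossings per level. Such crossings would not affect typical states, but they could dominate the mean of $\chi_n$. To bound the norm of the adiabatic gauge potential exactly as it is defined in \cite{PCCPS20}, or to obtain a bound at every $t$, one would have to exclude them. We have not done this.

We have not tried to optimize the exponents. We expect that the factor $\log(2/\kappa)$ in \eqref{main} can be removed. A proof would need the degenerate forms of the Wronskian-like formulae at resonant twists.

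Proposition \ref{pr-abs}, on which Theorem \ref{th-inf} is based, does not refer to a particular model. It only requires a basis of conserved charges of low degree in the parameter. It is natural to try it on other quantum affine superalgebras and on the Hubbard model. At finite temperature our method also needs an analogue of Theorem \ref{th-proj}. This is one more reason to look for the Wronskian-like formulae for other superalgebras which were asked for in \cite{T09}.

\appendix
\section{Spectrum of the transfer matrix}
In the appendices we put $\tau=q^2$ and
\begin{equation}
y_{(a,k)}=z_aq^{1+p_a(2k-1)}=
\begin{cases}z_a\tau^k&\text{for } p_a=1,\\ z_a\tau^{1-k}&\text{for } p_a=-1,\end{cases}
\qquad 1\le k\le m_a .
\end{equation}
If $\delta>0$, these $L$ numbers are distinct.

\subsection{Non-local Hamiltonians}
Let $\tau\ne1$, and let the $\xi_j$ be distinct and non-zero. The matrix $R(0)$ is triangular in the auxiliary space, so $\Tb(0)=\sum_ap_az_a$ on $V_m$. We define commuting operators $\hb_j$ by the partial fraction expansion
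\begin{equation}
\frac{\Tb(x)}{\phi(x)}=\sum_ap_az_a-(1-\tau^{-1})\sum_{j=1}^L\hb_j\,\frac{x\xi_j}{1-x\xi_j}. \label{pf}
\end{equation}
Taking the residue at $x=1/\xi_j$ and using \eqref{unit}, we obtain
\begin{equation}
\hb_j=q\,\tilde R_{j,j-1}\cdots\tilde R_{j1}\,K^{(j)}\,\tilde R_{jL}\cdots\tilde R_{j,j+1},
\qquad \tilde R_{jl}=\frac{R_{jl}(\xi_l/\xi_j)}{1-\xi_l/\xi_j}. \label{hj}
\end{equation}
The relation \eqref{unit} also gives
\begin{equation}
\tilde R_{ij}\tilde R_{ji}=\varpi_{ij}:=\frac{(\xi_i-\tau\xi_j)(\xi_i-\tau^{-1}\xi_j)}{(\xi_i-\xi_j)^2}. \label{varpi}
\end{equation}
For a word $\sigma=(\sigma_1,\dots,\sigma_L)$ of the sector, put $h^\sigma_j=y_{(\sigma_j,k)}$, where $k$ is the number of $i\le j$ with $\sigma_i=\sigma_j$. The vector $h^\sigma$ is a permutation of $(y_\mu)$.

We call $\xi$ \emph{admissible} if its entries are distinct, and are unimodular in the regime (i) or positive in the regime (ii). We put $U=1$ in the regime (i), and $U=\bigotimes_j\mathrm{diag}(1,\xi_j^{-1/2})$ in the regime (ii).

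\begin{lemma}\label{lem-h}
{\rm(a)} The $\hb_j$ are holomorphic functions of $\epsilon_i=\xi_{i+1}/\xi_i$ near $\epsilon=0$. At $\epsilon=0$ they are simultaneously triangular, with diagonal entries $h_j^\sigma$.

{\rm(b)} If all $\varpi_{ij}\ne0$, every joint eigenvalue $h$ of the $\hb_j$ satisfies
\begin{equation}
\sum_{|S|=k}\ \prod_{j\in S}h_j\prod_{i<j\in S}\varpi_{ij}^{-1}={\rm e}_k(y)\qquad(1\le k\le L), \label{RS}
\end{equation}
where ${\rm e}_k$ is the elementary symmetric polynomial.

{\rm(c)} In the regimes {\rm(i)} and {\rm(ii)}, the operators $U\hb_jU^{-1}$ are normal for admissible $\xi$. The coefficients of the homogeneous $\Tb(x)$ are also normal.
\end{lemma}

\begin{proof}
(a) At $\epsilon=0$, the factor $\tilde R_{jl}$ equals $({\mathcal P}g^{-1})_{jl}$ for $l>j$ and $({\mathcal P}g)_{jl}$ for $l<j$. In both cases the off-diagonal part moves the larger letter to the earlier site, so it raises a word in the lexicographic order. The diagonal part is $1$ on unequal letters. On two letters $a$ it is $p_aq^{-p_a}$ for $l>j$ and $p_aq^{p_a}$ for $l<j$. Hence the diagonal entry of $\hb_j$ is
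\[
qK_a(p_aq^{p_a})^{k-1}(p_aq^{-p_a})^{m_a-k}=y_{(a,k)} .
\]

(b) Let ${\mathbf M}_k$ be the left hand side of \eqref{RS} with $\hb_j$ in place of $h_j$. We show that it does not depend on $\xi$.

By \eqref{hj}, the product $\hb_i\hb_{i+1}$ contains the scalar factor $\tilde R_{i,i+1}\tilde R_{i+1,i}=\varpi_{i,i+1}$. For general $i<j$, we first move $\xi_j$ next to $\xi_i$ by \eqref{exch}. The matrix which does this is invertible at a generic point of $\xi_i=\tau^{\pm1}\xi_j$. So $\hb_i\hb_j/\varpi_{ij}$ has no pole there, and neither does ${\mathbf M}_k$.

At a generic point of $\xi_i=\xi_j$, the operators $\hb_i,\hb_j$ have at most simple poles, and the other $\hb_l$ are regular. Letting $x\to\infty$ in \eqref{pf} shows that $\sum_l\hb_l$ is independent of $\xi$, so $\hb_i+\hb_j$ is regular. The terms of ${\mathbf M}_k$ with $i,j\in S$ are regular, because $\varpi_{ij}^{-1}$ has a double zero. The poles of the terms $S\cup\{i\}$ and $S\cup\{j\}$, with $i,j\notin S$, cancel each other.

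Finally, ${\mathbf M}_k$ stays bounded when one $\xi_j$ tends to $0$ or $\infty$. By Liouville's theorem it is constant. At $\epsilon=0$ we have $\varpi_{ij}=1$, so by (a) its only eigenvalue is ${\rm e}_k(y)$.

(c) In the regime (i), $g$ is real and symmetric, so $\check R(x)^\dagger=\check R(x^{-1})$ for $|x|=1$. By \eqref{unit}, every factor in \eqref{hj} is a multiple of a unitary operator.

In the regime (ii), put $x=\xi_l/\xi_j>0$. The operator $UR_{jl}(x)U^{-1}$ acts by $q^{-1}-qx$ on equal letters. On unequal letters it acts by the matrix with diagonal entries $1-x$ and off-diagonal entries $(q^{-1}-q)\sqrt x$. The latter are imaginary, and
\[
(1-x)^2+|q^{-1}-q|^2x=|q^{-1}-qx|^2 .
\]
So this operator is again a multiple of a unitary operator.

Thus the $U\hb_jU^{-1}$ are normal. Since they commute, the coefficients of $U\Tb(x)U^{-1}$ are normal. Now let $\xi\to(1,\dots,1)$.
\end{proof}

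\subsection{A matrix form of the Wronskian}
Let $\delta>0$. We rescale the unknowns by non-zero factors:
\begin{equation}
\gamma_{(a,k)}=p_az_a(1-\tau^{p_ak})\prod_{b\ne a}\bigg(\frac{z_a\tau^{p_ak}-z_b}{z_a-z_b}\bigg)^{p_ap_b}c_{a,k}. \label{gamma}
\end{equation}
For $\mu=(a,k)$, put $({\mathsf a}_\mu,{\mathsf b}_\mu)=(\gamma_\mu,\delta_{k,1})$ if $p_a=1$, and $({\mathsf a}_\mu,{\mathsf b}_\mu)=(\delta_{k,1},\gamma_\mu)$ if $p_a=-1$. We define $L\times L$ matrices $Y=\mathrm{diag}(y_\mu)$ and
\begin{equation}
X_{\mu\mu'}=\begin{cases}
{\mathsf a}_\mu{\mathsf b}_{\mu'}/(y_\mu-\tau^{-1}y_{\mu'})&\text{if } y_\mu\ne\tau^{-1}y_{\mu'},\\
1&\text{if } y_\mu=\tau^{-1}y_{\mu'}.
\end{cases}
\end{equation}
The second case occurs for $(\mu,\mu')=((a,k),(a,k+1))$ with $p_a=1$, and for $((a,k+1),(a,k))$ with $p_a=-1$. There ${\mathsf a}_\mu{\mathsf b}_{\mu'}=0$. Hence
\begin{equation}
YX-\tau^{-1}XY={\mathsf a}\,{\mathsf b}^{\rm T}. \label{rank1}
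\end{equation}

\begin{lemma}\label{lem-X}
We have $\Ws_c(x)=\det(1-xX)$ and
\begin{equation}
\frac{\Ts_c(x)}{\Ws_c(x)}=\sum_ap_az_a-(1-\tau^{-1})\tr\big(YxX(1-xX)^{-1}\big). \label{TW}
\end{equation}
\end{lemma}

\begin{proof}
We expand $\det(1-xX)$ in principal minors. Let $k\ge2$. If $p_a=1$, the only non-zero entry in the column $(a,k)$ is the $1$ in the row $(a,k-1)$. If $p_a=-1$, the same holds with rows and columns exchanged. So only the index sets $\{(a,k):k\le n_a\}$ contribute.

Expanding along these rows and columns, we find that such a minor equals
\[
\prod_a(-1)^{n_a-1}\gamma_{(a,n_a)}\cdot\det_{a,b}\frac1{u_a-v_b},
\]
where $a,b$ run over the letters with $n_a,n_b\ge1$. Here $(u_a,v_a)=(z_a^{(n)},z_a)$ for $p_a=1$, and $(u_a,v_a)=(z_a,z_a^{(n)})$ for $p_a=-1$. The Cauchy determinant is
\[
\prod_a\frac1{p_a(z_a^{(n)}-z_a)}\prod_{a<b}
\bigg[\frac{(z^{(n)}_a-z^{(n)}_b)(z_a-z_b)}{(z^{(n)}_a-z_b)(z_a-z^{(n)}_b)}\bigg]^{p_ap_b}.
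\]
The bracket equals $1$ if $n_a=0$ or $n_b=0$, so the last product may be extended to all $a<b$. Inserting \eqref{gamma}, we obtain the term $n$ of \eqref{W}.

Now replace $X$ by $e^{uY}X$ and differentiate at $u=0$. The term $n$ is multiplied by
\begin{equation}
\sum_a\sum_{k\le n_a}y_{(a,k)}=\frac1{1-\tau^{-1}}\sum_ap_a(z_a^{(n)}-z_a). \label{sumy}
\end{equation}
Comparison with \eqref{T} gives \eqref{TW}.
\end{proof}

Suppose that $c$ solves \eqref{Weq}, that the $\xi_j$ are distinct, and that $\xi_j\ne\tau^{-1}\xi_i$ for all $i,j$. Then $X$ has the eigenvalues $\xi_j$. In an eigenbasis of $X$, the relation \eqref{rank1} reads
\begin{equation}
Y_{ij}=\frac{{\mathsf a}'_i{\mathsf b}'_j}{\xi_j-\tau^{-1}\xi_i},\qquad
{\mathsf a}'_j{\mathsf b}'_j=(1-\tau^{-1})\xi_jh_j,\qquad h_j:=Y_{jj}. \label{lax}
\end{equation}
By \eqref{TW}, the function $\Ts_c/\phi$ has the form \eqref{pf} with these $h_j$. The principal minors of \eqref{lax} are Cauchy determinants, equal to $\prod_{j\in S}h_j\prod_{i<j\in S}\varpi_{ij}^{-1}$. Since $Y$ has the eigenvalues $y_\mu$, the $h_j$ satisfy \eqref{RS}.

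\subsection{Proof of Proposition \ref{pr-spec}}
Give $c_{a,k}$ the weight $k$. Then $W_k$ is homogeneous of weight $k$. If $n_a=\deg\Qs_a$, the top coefficient of $\Ws_c$ is $\Ds_n\prod_ac_{a,n_a}\ne0$. So $W(c)=0$ implies $c=0$. By the weighted B\'ezout theorem, $W:\CC^L\to\CC^L$ is a finite map of degree $L!/\prod_am_a!=D$.

Next let $\epsilon$ be small, and fix a word $\sigma$. Let $j(a,i)$ be the position of the $i$-th letter $a$ in $\sigma$. We substitute
\[
c_{a,k}=\prod_{i\le k}\eta_{j(a,i)}\,\xi_{j(a,i)}
\]
in \eqref{Weq}, and divide the coefficient of $x^k$ by $\xi_1\cdots\xi_k$. The resulting equations are polynomial in $\eta$ and $\epsilon$. At $\epsilon=0$ they are
\[
\Ds_{n(k)}\,\eta_1\cdots\eta_k=(-1)^k\qquad(1\le k\le L),
\]
where $n(k)$ counts the letters in $(\sigma_1,\dots,\sigma_k)$. This system has a simple solution. The implicit function theorem gives a solution $c^\sigma$ of \eqref{Weq} for small $\epsilon$.

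Let $h$ be the vector attached to $c^\sigma$ by \eqref{lax}. By \eqref{TW}, the coefficient of $(-x)^k$ in $\Ts_{c^\sigma}$ is
\[
\sum_{|S|=k}\ \prod_{j\in S}\xi_j\ \Big(\sum_ap_az_a+(1-\tau^{-1})\sum_{j\in S}h_j\Big).
\]
By \eqref{T}, its quotient by $\xi_1\cdots\xi_k$ tends to $\sum_ap_az_a^{(n(k))}$ as $\epsilon\to0$. These $L$ relations form a linear system for $h$, whose matrix tends to an invertible triangular matrix. With \eqref{sumy} we conclude that $h\to h^\sigma$.

By Lemma \ref{lem-h}(a), the $\hb_j$ also have a joint eigenvalue which tends to $h^\sigma$. Both vectors solve \eqref{RS}. At $\epsilon=0$ this system is ${\rm e}_k(h)={\rm e}_k(y)$, and $h^\sigma$ is a simple solution of it because the $y_\mu$ are distinct. So the two vectors coincide for small $\epsilon$. The $D$ vectors $h^\sigma$ are distinct, and the proposition follows for small non-zero $\epsilon_i$.

For any linear functional $\lambda$ on polynomials in $x$, we thus have
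\[
\det\big(\zeta-\lambda(\Tb)\big)=\prod_{c:\,\Ws_c=\phi}\big(\zeta-\lambda(\Ts_c)\big)
\]
on an open set of $\xi$. Since $W$ is finite, the right hand side, taken with multiplicities, is a polynomial in $\xi$. Hence the identity holds for all $\xi$ and $\lambda$. \qed

\section{Proof of the main theorems}
\subsection{Proof of Theorem \ref{th-proj}}\label{app-proj}
\emph{(1) The $\Qs$-functions in terms of the $\Ts$-function.}
Choose $\rho_1=\delta/C\le1/2$ so that $|u'-\tau^{-1}u|\ge\delta/C$ whenever $|u-1|,|u'-1|\le\rho_1$. Let $|\xi_j-1|<\rho_1/2$ for all $j$, and let $c$ solve \eqref{Weq}. Put
\[
f(u)=\sum_ap_az_a-\frac{\Ts_c(1/u)}{\phi(1/u)} .
\]
If the $\xi_j$ are distinct, then $f(u)=\sum_j{\mathsf a}'_j{\mathsf b}'_j/(u-\xi_j)$. So \eqref{lax} gives
\begin{equation}
\tr(X^{k_1}Y\cdots X^{k_r}Y)=\oint\!\cdots\!\oint\ \prod_{i=1}^r
\frac{u_i^{k_i}f(u_i)}{u_{i+1}-\tau^{-1}u_i}\,\frac{du_i}{2\pi\sqrt{-1}}, \label{traces}
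\end{equation}
where $u_{r+1}=u_1$ and the contours are $|u_i-1|=\rho_1$. By continuity in $c$, this also holds when some $\xi_j$ coincide. In addition, $\tr X^k=\sum_j\xi_j^k$.

Fix $a$. Let $\ell_i$ be the Lagrange polynomial of degree $L-1$ which is $1$ at $y_{(a,i)}$ and $0$ at the other $y_\mu$. From the definition of $X$,
\begin{equation}
\frac{\gamma_{(a,k)}}{p_az_a(\tau^{p_ak}-1)}=
\begin{cases}
\tr\big(\ell_1(Y)X\,\ell_2(Y)X\cdots\ell_k(Y)X\big)&\text{for } p_a=1,\\
\tr\big(\ell_k(Y)X\cdots\ell_2(Y)X\,\ell_1(Y)X\big)&\text{for } p_a=-1.
\end{cases} \label{recover}
\end{equation}
Together, \eqref{gamma}, \eqref{traces} and \eqref{recover} express $c$ as a polynomial in the coefficients of $\Ts_c$. This polynomial depends holomorphically on $(\xi,q,K)$ and is symmetric in $\xi$.

We define $\cb(\xi)$ by substituting $\Tb(x;\xi)$ for $\Ts_c(x)$. By Proposition \ref{pr-spec}, the joint eigenvalues of $\cb(\xi)$ are exactly the solutions of \eqref{Weq}. We put $\cb=\cb(1,\dots,1)$.

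\medskip\noindent
\emph{(2) Upper bounds.}
On the contours, $\|\Tb(1/u)\|\le C^L$ and $|\phi(1/u)|\ge(\delta/C)^L$. The words in \eqref{recover} have length at most $L^2$. The coefficients of each $\ell_i$ are at most $(C^L/\delta)^L$. Hence
\begin{equation}
\|\cb_\mu(\xi)\|\le(2/\delta)^{CL^3}. \label{cbound}
\end{equation}
The same bound holds for the solutions $c$, since they are eigenvalues. Each $W_k$ has degree at most $d$ and at most $2^L$ terms, with coefficients at most $(2/\delta)^{CL}$. So each entry of the determinant $B(c,\cb)$ has norm at most $(2/\delta)^{CL^3}$. Since $D\le d^L$, this gives \eqref{upper}.

\medskip\noindent
\emph{(3) Symmetrization.}
Put
\[
{\mathcal S}_{s_i}(\xi)=\frac{\check R_{i,i+1}(\xi_{i+1}/\xi_i)}{q^{-1}-q\,\xi_{i+1}/\xi_i}.
\]
By \eqref{unit} and the Yang-Baxter equation, this extends to all permutations, with ${\mathcal S}_{vv'}(\xi)={\mathcal S}_v(v'\xi){\mathcal S}_{v'}(\xi)$. Let ${\mathcal A}(\xi)=\frac1{L!}\sum_v{\mathcal S}_v(\xi)$. Then ${\mathcal A}(v\xi){\mathcal S}_v(\xi)={\mathcal A}(\xi)$ and ${\mathcal A}(1,\dots,1)=1$.

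Each ${\mathcal S}_v$ is a product of at most $L^2$ elementary factors. For $|\xi_j-1|<\rho\le\delta/C$, each factor is within $C\rho/\delta$ of $1$. We take $\rho=\delta/(CL^2)\le\rho_1/2$ with $C$ large, so that $\|{\mathcal A}-1\|\le1/2$ on this polydisc.

By \eqref{exch}, the function ${\mathcal A}(\xi)\cb(\xi){\mathcal A}(\xi)^{-1}$ is symmetric in $\xi$. It is therefore a holomorphic function $\tilde\cb(\phi)$ of the coefficients of $\phi$. By Rouch\'e's theorem, its domain contains the ball of radius $(\rho/4)^L$ around $\phi_0=(1-x)^L$. Cauchy's estimate and \eqref{cbound} give
\begin{equation}
\|\tilde\cb_\mu(\phi)-\cb_\mu\|\le(2/\delta)^{CL^3}\,\|\phi-\phi_0\| \label{lip}
\end{equation}
for $\phi$ near $\phi_0$. Here the norm of a polynomial is the Euclidean norm of its coefficients.

\medskip\noindent
\emph{(4) The Jacobian.}
Assume the regime (i) or (ii). By Lemma \ref{lem-h}(c), the $\cb_\mu$ have a joint orthonormal eigenbasis. Let $c^0$ be a solution for $\phi_0$, and let $c\in\CC^L$ be any point close to $c^0$. Then $c$ is a joint eigenvalue of $\tilde\cb(\Ws_c)$. Let $\psi$ be a corresponding unit eigenvector.

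If $c$ is close enough to $c^0$, the joint eigenvalue of $\cb$ nearest to $c$ is $c^0$. Expanding $\psi$ in the eigenbasis of $\cb$ and using \eqref{lip}, we obtain
\[
\|c-c^0\|^2\le\sum_\mu\|(\cb_\mu-c_\mu)\psi\|^2\le(2/\delta)^{CL^3}\,\|W(c)-W(c^0)\|^2 .
\]
So all singular values of the differential of $W$ at $c^0$ are at least $(\delta/2)^{CL^3}$. This proves the bound on $J$ in \eqref{lower}.

In particular the $D$ solutions are distinct, so the joint spectrum is simple. If $c\ne c'$ are two solutions, the matrix in \eqref{bez} sends $c-c'$ to $W(c)-W(c')=0$. Hence $B(c,c')=0$, and $B(c,\cb)=J(c)P_c$. \qed

\subsection{Proof of Theorem \ref{th-main}}\label{app-main}
\emph{(1) Lengths and zeros.}
Let $P(t)$ be a smooth family of orthogonal projectors of rank one. The non-zero eigenvalues of $\dot P$ form a pair with opposite signs, so $\|\dot P\|_1=\sqrt2\,\|\dot P\|_2$. Suppose that every spectral projector of $H$ is a sum of such projectors $P_n$. Then \eqref{tracenorm} and the triangle inequality give
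\begin{equation}
\sum_nw(E_n)\sqrt{\chi_n}\le\frac1{\sqrt2}\sum_nw(E_n)\|\dot P_n\|_2 . \label{triangle}
\end{equation}

Let $O$ be a standard Gaussian vector in the real Euclidean space of Hermitian operators on $V_m$, with the scalar product $\tr(OO')$. The curve $P(t)$ lies on the unit sphere of this space. The Crofton formula \cite{EK95} states that, for any interval $I'$,
\begin{equation}
{\mathbb E}\,\#\{t\in I':\tr(OP(t))=0\}=\frac1\pi\int_{I'}\|\dot P\|_2\,dt . \label{crofton}
\end{equation}

\medskip\noindent
\emph{(2) The spectral curve.}
Since $\kappa>0$, we have $\delta(t)>0$ outside a discrete subset of $\CC$. By Theorem \ref{th-proj}, some fixed linear combination ${\mathbf C}(t)$ of the coefficients of $\Tb(x)$ has $D$ distinct eigenvalues at some real $t$. We call $t\in\CC$ \emph{regular} if $\delta(t)>0$ and the spectrum of ${\mathbf C}(t)$ is simple. The other values form a discrete set.

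The Riemann surface of $\det(\zeta-{\mathbf C}(t))=0$ is a branched cover $p\mapsto t(p)$ of the plane with $D$ sheets. It need not be connected. A point $p$ over a regular value is a common eigenline of $\Tb(x)$, $H$ and $\cb$. The eigenvalues $E(p)$ and $c(p)$ are holomorphic there. The function $E$ is locally bounded, so it extends holomorphically to the whole surface.

Choose $\Lambda=CL\ge L$ so that $\|\dot H(t)\|\le\Lambda$ for complex $t$ within distance $1$ of $I$. Put
\begin{equation}
r=1/\lceil(1+\beta)\Lambda\rceil ,
\end{equation}
and divide $I$ into intervals of length $r$. Fix one of them, $I'$. Let $\DD$ be the disc of radius $r$ with the same centre, and let $\Sigma$ be the part of the surface over $\DD$. Since $H(\mathrm{Re}\,t)$ is Hermitian,
\begin{equation}
|\mathrm{Im}\,E|\le\Lambda r\qquad\text{on }\Sigma. \label{ImE}
\end{equation}
Let $\Gamma\subset\Sigma$ be the preimage of $I'$. We give it the measure $d\varrho=dt/r$ on each sheet.

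Let $G$ be the Green function of $\Sigma$, taken to be zero between different components. Let $G_\DD$ be the Green function of $\DD$. We use two standard consequences of the maximum principle. First, for regular $t'$,
\begin{equation}
\sum_{t(p')=t'}G(p',p)=G_\DD(t',t(p)). \label{green}
\end{equation}
Indeed, the difference is harmonic in $p$ and vanishes at the boundary. Second, for a bounded holomorphic function $F$ on $\Sigma$, we have Jensen's inequality
\begin{equation}
\sum_{F(p)=0}G(p',p)\le\log\frac{\sup|F|}{|F(p')|}. \label{jensen}
\end{equation}

\medskip\noindent
\emph{(3) Localization in energy.}
The next lemma holds however densely the sheets are connected to each other.

\begin{lemma}\label{lem-loc}
For every $p\in\Gamma$,
\[
w(E(p))\le10\,e^5\int_\Gamma G(p',p)\,w(E(p'))\,d\varrho(p').
\]
\end{lemma}

\begin{proof}
Put $\Phi(t)=r^{-1}\int_{I'}G_\DD(t',t)\,dt'$. By \eqref{green}, $\int_\Gamma G(p',\cdot)\,d\varrho(p')=\Phi\circ t$. Rescale $\DD$ to the unit disc. Then $I'=[-\frac12,\frac12]$ and $G_\DD(t',t)=\log|(1-t't)/(t-t')|$. Hence
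\[
\Phi\le1+\log3<3\ \text{ on }\DD,\qquad \Phi\ge\log\tfrac54>\tfrac15\ \text{ on }I',
\]
and $\Phi$ tends to $0$ at $\partial\DD$.

Let $E_0=E(p)$, which is real. Put
\[
\Gamma_{\rm far}=\{p'\in\Gamma:|E(p')-E_0|\ge5\Lambda r\},\qquad
v=\int_{\Gamma_{\rm far}}G(p',\cdot)\,d\varrho(p').
\]
The function $v$ is harmonic on $\Omega=\{|\mathrm{Re}\,E-E_0|<5\Lambda r\}\subset\Sigma$. It is at most $3$, and it tends to $0$ at the boundary of $\Sigma$. We compare it with the harmonic function
\[
b=\frac6{\cosh5}\,\mathrm{Re}\cosh\frac{E-E_0}{\Lambda r}.
\]
By \eqref{ImE} and $\cos1>\frac12$, we have $b>0$ on $\Sigma$, and $b\ge3$ where $|\mathrm{Re}\,E-E_0|=5\Lambda r$. The maximum principle on $\Omega$ gives $v(p)\le6/\cosh5<\frac1{10}$. Therefore
\[
\int_{\Gamma\setminus\Gamma_{\rm far}}G(p',p)\,d\varrho(p')\ge\tfrac1{10}.
\]
On $\Gamma\setminus\Gamma_{\rm far}$ we have $w(E(p'))\ge e^{-5}w(E_0)$, by \eqref{weight} and $\beta\Lambda r\le1$.
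\end{proof}

\noindent
\emph{(4) Counting the zeros.}
Every resonance factor has the form $\theta=1-\mathrm{const}\cdot s^k$ with an integer $|k|\le3L$. Put
\[
\Theta(t)=\prod_\theta\frac{\theta(t)}{\max(1,\sup_\DD|\theta|)} .
\]
Each factor has absolute value at most $\min(1,|\theta|)$, so $|\Theta|\le\delta$ on $\DD$. Since $r\le1/L$, the function $|s^k|$ varies by at most a factor $e^6$ on $\DD$. So each factor also has absolute value at least $\min(1,|\theta|)/C$.

Let $k_0\le CL^4$ be an integer which is at least as large as the exponents in \eqref{upper} and \eqref{lower}. Define
\[
F(p)=\big(\Theta(t(p))/2\big)^{k_0}\,\tr\big(O\,\Bb(c(p))\big).
\]
By \eqref{upper}, $|F|\le\|O\|_2$ over the regular values. Hence $F$ extends holomorphically to $\Sigma$, also across the resonances.

Let $p'\in\Gamma$ lie over a regular value $t$, and let $P$ be its projector. By \eqref{lower}, $F(p')$ is a multiple of $\tr(OP)$, and
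\[
|F(p')|\ge|\Theta(t)/2|^{2k_0}\,|\tr(OP)| .
\]
Here $\tr(OP)$ is a standard normal variable, and ${\mathbb E}\log\|O\|_2\le\log D\le CL$. Therefore
\begin{equation}
{\mathbb E}\log\frac{\sup|F|}{|F(p')|}\le\Psi(t):=CL^4\sum_\theta\Big(1+\log^+\frac1{|\theta(t)|}\Big). \label{Psi}
\end{equation}

We sum the inequality of Lemma \ref{lem-loc} over the zeros of $F$ on $\Gamma$ which lie over regular values, and apply \eqref{jensen}. Then we take expectations, using \eqref{crofton} on the left and \eqref{Psi} on the right. The result is
\[
\frac1\pi\int_{I'}\sum_nw(E_n)\|\dot P_n\|_2\,dt\le\frac{10\,e^5}r\int_{I'}Z(t)\,\Psi(t)\,dt .
\]
The real eigenvalues are $\Lambda$-Lipschitz in $t$, so $Z$ varies by at most a factor $e$ on $I'$. We use \eqref{triangle}, divide by $Z$, and sum over the intervals $I'$. This gives
\[
\int_I\big\langle\sqrt\chi\,\big\rangle_w\,dt\le\frac Cr\int_I\Psi(t)\,dt .
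\]

It remains to integrate $\Psi$. If $\theta$ is constant, then $|\theta|\ge\kappa$. Otherwise $\theta=1-e^{\zeta}$, where $\zeta$ is an affine function of $t$ with $|\dot\zeta|\ge1$. Since
\[
|1-e^\zeta|\ge C^{-1}\min\big(1,\mathrm{dist}(\zeta,2\pi i{\mathbb Z})\big),
\]
we then have $\int_I\log^+|\theta|^{-1}dt\le C$. There are $O(L)$ factors, so $\int_I\Psi\,dt\le CL^5\log(2/\kappa)$. As $1/r\le C(1+\beta)L$, this proves \eqref{main}. \qed

\subsection{Proof of Theorem \ref{th-inf}}\label{app-inf}
We begin with a statement which does not depend on the model.

\begin{proposition}\label{pr-abs}
Let $\mb_1(s),\dots,\mb_D(s)$ be commuting $D\times D$ matrices whose entries are Laurent polynomials in $s$ with exponents in $[-\nu,\nu]$. Suppose that they are linearly independent for some $s$. Suppose also that they are normal for real $t$, where $s=\pm e^t$ or $s=e^{it}$. Then their joint eigenprojectors satisfy
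\[
\sum_n\int_I\|\dot P_n\|_2\,dt\le4\pi\nu D
\]
on any interval where $t\mapsto s$ is injective. The joint eigenvalues have at most $4\nu D$ branch points over $\CC\setminus\{0\}$.
\end{proposition}

\begin{proof}
Write $\mb_\alpha=\sum_n{\mathcal V}_{\alpha n}P_n$ for real $t$. The matrix ${\mathcal V}$ is invertible except at finitely many $s$. Away from these points the joint spectrum is simple, and the $P_n$ are analytic. We have
\[
\det_{\alpha,\alpha'}\tr(O\,\mb_\alpha^\dagger\mb_{\alpha'})=|\det{\mathcal V}|^2\prod_n\tr(OP_n).
\]
Since $\bar s=s^{\pm1}$, the left hand side is a Laurent polynomial in $s$ with exponents in $[-2\nu D,2\nu D]$. It is almost surely non-zero. So the $D$ functions $\tr(OP_n)$ have at most $4\nu D$ zeros in total. The first claim follows from \eqref{crofton}.

Similarly, $\det\tr(\mb_\alpha\mb_{\alpha'})=(\det{\mathcal V})^2$ has at most $4\nu D$ non-zero roots. Suppose that $e$ joint eigenvalues form a cycle around $s_0\neq0$. The corresponding columns of ${\mathcal V}$ are conjugate power series in $(s-s_0)^{1/e}$. After a discrete Fourier transform they are divisible by $(s-s_0)^{j/e}$ for $j=0,\dots,e-1$. So this cycle contributes at least $e-1$ to the order of $(\det{\mathcal V})^2$ at $s_0$.
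\end{proof}

We apply this to the monomials
\[
U\,\hb_1^{k_1}\cdots\hb_L^{k_L}\,U^{-1},\qquad 0\le k_j<d .
\]
By \eqref{hj}, they are Laurent polynomials in $s$ with exponents in $[-\nu,\nu]$. By Lemma \ref{lem-h}(c), they are normal for admissible $\xi$.

To find $D$ independent monomials, take $\delta>0$ and $\epsilon=0$. The coordinates $h^\sigma_1,\dots,h^\sigma_{j-1}$ determine $\sigma_1,\dots,\sigma_{j-1}$, and leave at most $d$ possible values for $h_j^\sigma$. So the indicator function of any point of the set $\{h^\sigma\}$ is a product over $j$ of polynomials in $h_j$ of degree less than $d$. By Lemma \ref{lem-h}(a), some $D$ of the monomials are then linearly independent.

Thus some minor formed from the entries of these $D$ monomials is a non-zero rational function of $(\xi,q,K)$, before conjugation by $U$. In each regime, every non-empty open set of admissible parameters is Zariski dense. Hence Proposition \ref{pr-abs} applies for a dense set of admissible $\xi$ and values of the fixed parameters.

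For such values, let $\hat H(s)$ be the right hand side of \eqref{logder}, formed from $U\Tb(x;\xi)U^{-1}$. It is diagonalized by the $P_n$. We let the fixed parameters tend to their given values, and let $\xi$ tend to $(1,\dots,1)$ sufficiently fast. Then $\hat H\to H$ locally uniformly for $s\in\CC\setminus\{0,1,-1\}$.

Take a compact subinterval of $I$ on which $s\ne\pm1$ and the multiplicities of $H$ are constant. For each spectral projector $\Pi$ of $H$, let $\hat\Pi$ be the Riesz projector of $\hat H$ for the nearby eigenvalues. Then $\hat\Pi\to\Pi$ uniformly, together with the first derivative. Each $\hat\Pi$ is a sum of projectors $P_n$. We apply the argument for \eqref{triangle} on a finite disjoint union of such subintervals, pass to the limit, and then exhaust $I$. This gives
\[
\int_I\sum_n\sqrt{\chi_n}\,dt\le\frac{4\pi\nu D}{\sqrt2}\le9\nu D .
\]

Finally, draw disjoint small circles around the branch values of the eigenvalues of $H$ in $\CC\setminus\{0,1,-1\}$. For $\hat H$ close to $H$, the monodromy of the joint eigenvalues around each circle covers the monodromy of the distinct eigenvalues of $H$. Every cycle above a cycle of length $e$ has length at least $e$. So the former permutation is not a product of fewer than $\sum(e-1)$ transpositions, where the sum is over the cycles of the latter. It follows that the joint eigenvalues have at least that many branch points inside the circle. By Proposition \ref{pr-abs}, the total is at most $4\nu D$. \qed

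\end{document}
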